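\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Mass}{\mathbb{M}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Smooth approximation mod 2, one simplex at a time]{Smooth approximation of integral cycles mod 2,\\ one simplex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Caldini's theorem on the approximation of mod 2 integral cycles by smooth submanifolds of nearly the same area. It includes the codimension $n+1$ bound on the singular set for cycles of codimension $n$, and the absence of singularities when the homology class has an embedded representative. We start from any submanifold in the class and add to it the boundary of one simplex at a time, restoring embeddedness by an elementary cut. The argument also shows that the cycle coincides with a $C^1$ submanifold up to a set of arbitrarily small area.
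\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorem and corollaries}

The purpose of this note is to give a simple proof of the following theorem of Caldini \cite[Theorem 1.1]{Caldini}. Throughout, $m$ and $n$ are positive integers, and $\K^j$ is the $j$-skeleton of a triangulation $\K$ (empty if $j<0$).

\begin{thm}\label{t:main}
Let $\M$ be a closed connected smooth Riemannian $(m+n)$-manifold, orientable or not, and let $\K$ be any smooth triangulation of $\M$. Let $T$ be a mod 2 integral cycle in a class $\tau\in H_m(\M,\Z_2)$, and let $\varepsilon>0$. Then $\M\setminus\K^{m-n-1}$ contains a smooth, properly embedded $m$-dimensional submanifold $\Sigma$ such that:
\begin{enumerate}
\item $\Ha^m(\Sigma)\le\Mass(T)+\varepsilon$;
\item $\llbracket\Sigma\rrbracket$ is a mod 2 integral cycle of $\M$ in the class $\tau$, and $\llbracket\Sigma\rrbracket-T=\partial S$ for a mod 2 integral current $S$ in $\M$ with $\Mass(S)<\varepsilon$;
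\item if $\tau$ has a smooth embedded representative, $\Sigma$ may be taken to be a closed smooth submanifold of $\M$.
\end{enumerate}
\end{thm}

In \cite{Caldini} the triangulation depends on $T$ and $\varepsilon$, while here it may be prescribed. We deduce Theorem \ref{t:main} from a stronger statement of Lusin type, in which the error is small in mass.

\begin{thm}\label{t:lusin}
Let $\M,\K,T,\tau,\varepsilon$ be as above. Let $F=\K^{m-n-1}$; if $\tau$ has a smooth embedded representative, we may instead take $F=\emptyset$. Then there are a properly embedded $m$-dimensional $C^1$ submanifold $\Lambda$ of $\M\setminus F$ and a mod 2 integral current $S$ in $\M$ such that
\[
\llbracket\Lambda\rrbracket-T=\partial S\quad\text{in }\M,\qquad \Mass(S)+\Mass(\partial S)<\varepsilon .
\]
\end{thm}

\begin{remark}
As noted in \cite{Caldini}, Theorem \ref{t:main} rules out a Lavrentiev gap: if $\tau$ has smooth embedded representatives, the infimum of their areas is the least mass in $\tau$. The optimality of the dimension $m-n-1$ is a separate result of \cite{Caldini}, which we do not revisit.
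\end{remark}

\subsection{Motivation and overview of the proof}\ \par
\medskip\noindent\textbf{Previous literature}\par\nopagebreak\smallskip

Federer and Fleming \cite{FF} showed that an integral current is close in mass to a $C^1$ image of a polyhedral chain, and the same holds mod 2 \cite[4.2.26]{Federer}. Thom \cite{Thom} studied which homology classes contain a submanifold. The first smooth approximation theorem in arbitrary codimension, for integer coefficients, is due to Almgren, Browder, Caldini and De Lellis \cite{ABCD}, and \cite{Caldini} adapts their method. Caldini and Skorobogatova \cite{CS} extended it to coefficients in $\Z_k$. They also pointed out that Borel--Moore homology simplifies \cite{ABCD,Caldini}, since it removes the need for smooth neighborhoods of skeleta. For boundaries of sets of finite perimeter in Euclidean domains, an approximation like that of Theorem \ref{t:lusin} was proved by Quentin de Gromard \cite{QdG}.

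\medskip\noindent\textbf{Differences with the earlier proofs}\par\nopagebreak\smallskip

The method of \cite{ABCD,Caldini}, also in the streamlined form of \cite{CS}, has three main stages. First, one triangulates $\M$ so that an approximation of $T$ is a subcomplex, and smooths it away from the $(m-2)$-skeleton. Second, one joins the result to a reference submanifold by a homotopy of maps into a Thom space. Mod 2, this requires an $(n+2)$-equivalence between that space and $K(\Z_2,n)$. Third, one squeezes the uncontrolled part towards the skeleton to make its area small.

None of these stages occurs below. They are replaced by two elementary lemmas in Euclidean space. Beyond basic measure theory and topology, we quote two classical results, both of which also underlie \cite{Caldini}: the polyhedral approximation theorem, and Thom's realization theorem for complexes of dimension at most $2n$. The latter only supplies one submanifold of $\M\setminus\K^{m-n-1}$ in the right class, possibly of infinite area, and it is not used for part (3). Some such input is needed, since for $m\le n$ Theorem \ref{t:main} contains Thom's result that every class is represented by a submanifold.

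Three devices are borrowed. We use Borel--Moore homology on the complement of a skeleton, as in \cite{CS}. Flattening at density points is modeled on the proof of the polyhedral approximation theorem. Cutting out a small set by balls of small total perimeter is standard for sets of finite perimeter; compare \cite{QdG,Schmidt}.

\medskip\noindent\textbf{Outline of the proof}\par\nopagebreak\smallskip

The key claim is that, for a $C^1$ submanifold $\Sigma^m$ and an $(m+1)$-simplex $\Delta$, the cycle $\Sigma+\partial\Delta$ is arbitrarily close in mass to a $C^1$ submanifold. Say $n\ge2$. After a small adjustment, $\Sigma$ meets $\Delta$ in some flat open discs in $\partial\Delta$ and in a compact set of small $m$-dimensional measure. Remove from $\Delta$ a neighborhood of this set and of the $(m-1)$-faces, with boundary of small area, and call the rest $\Delta'$. Then $\Sigma+\partial\Delta'$ is an embedded submanifold with corners, which we round.

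The claim holds for every $\Sigma$ and with arbitrarily small error, so it can be iterated. By polyhedral approximation we can thus add to $\Sigma$ any boundary in a coordinate ball. Finally, $T$ differs from a reference submanifold by a locally finite sum of such boundaries.

Section \ref{s:prelim} states the results we quote. Section \ref{s:local} contains the two lemmas, Section \ref{s:gmt} proves the claim and iterates it, and Section \ref{s:proof} concludes.

\section{Notation and preliminary results}\label{s:prelim}

\subsection{Integral currents mod 2}

All chains and (co)homology groups have coefficients in $\Z_2$; our reference is \cite[4.2.26]{Federer}. A locally rectifiable $k$-chain in a Riemannian manifold $X$ is the same as a countably $k$-rectifiable Borel set of locally finite $\Ha^k$ measure, up to null sets. Its mass $\Mass$ is its measure, and addition is the symmetric difference. We therefore drop the brackets $\llbracket\cdot\rrbracket$ and \emph{write $A+A'$ for the symmetric difference of two sets}. A chain is \emph{locally integral} if it and its boundary are locally rectifiable, and \emph{integral} if in addition its support is compact. Integral chains compute the homology of $\M$.

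A \emph{surface} in $X$ is an embedded $m$-dimensional $C^1$ submanifold without boundary which is a closed subset of $X$. It may be empty, disconnected or of infinite area, and it is a locally integral cycle. Smooth means $C^\infty$. By the inverse function theorem,
\begin{equation}\label{e:open}
\text{an $m$-dimensional $C^1$ submanifold contained in a surface is open in that surface.}
\end{equation}

\begin{thm}[{\cite[(4.2.20)$^\nu$]{Federer}}]\label{t:federer}
Let $W$ be an integral chain supported in an open ball $B\subset\R^{m+n}$, and let $\delta>0$. There are a polyhedral chain $P$ supported in $B$ and a $C^1$ diffeomorphism $f$ of $\R^{m+n}$, equal to the identity outside $B$, such that $\Lip f\le2$, $\Lip f^{-1}\le 2$ and
\[
\Mass(P+f_\sharp W)+\Mass(\partial P+f_\sharp\partial W)\le\delta .
\]
\end{thm}

\subsection{Cobordism and general position}

\begin{thm}[{\cite[Th\'eor\`eme II.10 and its corollaries]{Thom}}]\label{t:thom}
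Let $Y$ be a finite complex of dimension at most $2n$. Every class in $H^n(Y)$ is the pull-back of the Thom class under a map from $Y$ to the Thom space of the tautological $n$-plane bundle over some Grassmannian $G_n(\R^k)$.
\end{thm}

We use the textbook smoothing and transversality theorems in the following form.

\begin{lem}\label{l:general}
Let $N$ be $\M$ or $\R^{m+n}$, and let $F\subset N$ be compact. Let $\Sigma$ be a surface in $N\setminus F$, and let $A$ be a smooth submanifold of $N\setminus F$. There are $C^1$ diffeomorphisms $f$ of $N$, arbitrarily close to the identity in the uniform $C^1$ sense, which fix $F$ pointwise and make $f(\Sigma)$ smooth and transverse to $A$.
\end{lem}

\begin{proof}
Give $\Sigma$ a compatible smooth structure. In the strong $C^1$ topology, its inclusion in $N\setminus F$ can be approximated by smooth embeddings transverse to $A$ \cite[Chapters 2 and 3]{Hirsch}. Write such an embedding as $p\mapsto\exp_p v(p)$. Extend $v$ to a $C^1$ vector field on $N\setminus F$, using a fixed locally finite family of charts that flatten $\Sigma$ and a partition of unity. Given $\eta>0$, a close enough approximation gives
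$|v|+|\nabla v|\le\eta\min\{1,\dist(\cdot,F)^2\}$.
Then $v$ extends by zero to a $C^1$ field on $N$, and for small $\eta$ the map $f(p)=\exp_pv(p)$ is the required diffeomorphism.
\end{proof}

\section{Local modifications of surfaces}\label{s:local}

In this section and the next, surfaces lie in $\R^{m+n}$, $B$ is an open ball, and $C$ denotes constants depending only on $m$. For a closed $(m+1)$-simplex $\Delta$ we write $\Delta^\circ=\Delta\setminus\partial\Delta$, and $\Delta^{m-1}$ for the union of its $(m-1)$-faces.

\subsection{Flattening}

The first lemma arranges that most of the overlap of a surface with $\partial\Delta$ is an open set.

\begin{lem}\label{l:flatten}
Let $\Sigma$ be a surface, $\Delta\subset B$ an $(m+1)$-simplex and $\delta>0$. There are a surface $\Sigma'$, equal to $\Sigma$ outside $B$, and a relatively open set $O\subset\partial\Delta\setminus\Delta^{m-1}$ such that
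\[
O\subset\Sigma',\qquad \Mass(\Sigma'+\Sigma)<\delta,\qquad \Ha^m\big((\Sigma'\cap\partial\Delta)\setminus O\big)<\delta .
\]
\end{lem}

\begin{proof}
Fix $\theta\in(0,1)$ and a smooth $\chi:\R^m\to[0,1]$, compactly supported in the open unit disc and equal to $1$ on a concentric open disc of relative measure $1-\theta$.

Almost every point $p$ of $A=\Sigma\cap\partial\Delta$ is interior to an $m$-face and is a Lebesgue density point of $A$ in that face. At such a point take orthonormal coordinates $(x,y)\in\R^m\times\R^n$, centered at $p$, in which the face lies in $\{y=0\}$. Every direction of this plane is a limit of secant directions of $A$, so $T_p\Sigma=\{y=0\}$. Hence, for all small $r$:
\begin{itemize}
\item the cylinder $\{|x|\le r,\ |y|\le r\}$ lies in $B$, and $p$ is at distance more than $4r$ from the other $m$-faces;
\item in this cylinder, $\Sigma$ is the graph of a $C^1$ map $u$ over the disc $D=\{|x|\le r,\ y=0\}$, with $u(0)=0$, $\nabla u(0)=0$ and $\Ha^m(\{u\ne0\})\le\theta\,\Ha^m(D)$.
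\end{itemize}
Put $\tilde u(x)=(1-\chi(x/r))u(x)$. Since $\sup_D(|\nabla u|+|u|/r)\to0$ as $r\to0$, we also have $|\nabla u|,|\nabla\tilde u|\le\frac12$ for small $r$. Replacing the graph of $u$ by that of $\tilde u$ gives a surface which contains an open subdisc of $D$ of relative measure $1-\theta$. The two graphs differ only over $\{u\neq0\}$, so the change has mass at most $C\theta\,\Ha^m(D)$.

By Vitali's theorem, finitely many disjoint discs $D$ of this kind cover $A$ up to measure $\theta$. Their cylinders are disjoint: over the same face because the discs are, and over different faces by the first condition. Make the replacement in each cylinder, and let $O$ be the union of the open subdiscs. Then
\[
\Mass(\Sigma'+\Sigma)\le C\theta\,\Ha^m(\partial\Delta),\qquad
\Ha^m\big((\Sigma'\cap\partial\Delta)\setminus O\big)\le\theta+\theta\,\Ha^m(\partial\Delta),
\]
and it suffices to take $\theta$ small.
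\end{proof}

\subsection{Cutting}

The second lemma disposes of a small bad set $Z$, whatever its structure. A \emph{smooth domain} in a manifold is a closed subset which is a smooth submanifold with boundary, of codimension zero.

\begin{lem}\label{l:cut}
Let $V\subset\R^{m+n}$ be an affine $(m+1)$-plane, $Z\subset V$ a compact set with $\Ha^m(Z)<\delta$, and $U\subset\R^{m+n}$ an open neighborhood of $Z$. Let $\Omega$ be a smooth domain in $V\setminus Z$, whose boundary $H\subset V\setminus Z$ has finite area in bounded subsets of $V$. Let $\Sigma$ be a surface such that $\Sigma\cap\Omega$ is a relatively open subset of $H$. Then there is a surface $\Sigma'$, equal to $\Sigma+H$ outside $U$, with
\[
\Mass(\Sigma'+\Sigma+H)\le C\delta .
\]
\end{lem}

\begin{proof}
\emph{Choice of the cut.} Cover $Z$ by finitely many open balls of $V$, with centers $z_i\in Z$ and radii $r_i$ such that $\sum r_i^m\le C\delta$. Take the radii so small that the union of the doubled balls lies in $U$ and meets $H$ in area less than $\delta$. This is possible because $H$ misses $Z$ and has finite area near it. Fix a smooth $\psi\ge0$, equal to $1$ on the unit ball and compactly supported in the open ball of radius $2$, and define $g:V\to\R$ by
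\[
g(z)=\sum_i\psi\big((z-z_i)/r_i\big).
\]
Then $g\ge1$ on $Z$ and $\int_V|\nabla g|\le C\sum r_i^m\le C\delta$. By the coarea formula and Sard's theorem, some $t\in(0,1)$ is a regular value of both $g$ and $g|_H$ and satisfies $\Ha^m(\{g=t\})\le C\delta$. The set $\Omega'=\Omega\cap\{g\le t\}$ is closed in $\R^{m+n}$, since $\{g\le t\}$ is closed and misses $Z$.

\smallskip
\emph{Adding the boundary of $\Omega'$.} Put $H_1=\Sigma\cap\Omega$ and $H_0=H\setminus H_1$. Both are open and closed in $H$, and $H_1$ is open in $\Sigma$ by \eqref{e:open}. Define
\[
\Gamma=\big(\Sigma\setminus(H_1\cap\{g<t\})\big)\ \cup\ \big(H_0\cap\{g\le t\}\big)\ \cup\ \big(\Omega\cap\{g=t\}\big),
\]
a union of three closed sets. It differs from $\Sigma+H=(\Sigma\setminus H_1)\cup H_0$ only within $(H\cap\{g\ge t\})\cup\{g=t\}$, which is a subset of $U$ of area at most $C\delta$.

Outside $\Omega'$ we have $\Gamma=\Sigma$. In a neighborhood of $\Omega'$ in $\R^{m+n}$ the surface $\Sigma$ coincides with $H_1$, because $\Sigma\setminus H_1$ is closed and misses $\Omega'$. In that neighborhood $\Gamma$ therefore lies in $V$ and equals
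\[
\big(H_1\cap\{g\ge t\}\big)\ \cup\ \big(H_0\cap\{g\le t\}\big)\ \cup\ \big(\Omega\cap\{g=t\}\big).
\]
Near $\Omega'$ this is a smooth hypersurface of $V$, except along the compact $(m-1)$-manifold $Q=H\cap\{g=t\}\subset U$.

\smallskip
\emph{Rounding the corner.} Let $a=g-t$, and let $b$ be the signed distance from $H$ in $V$, positive inside $\Omega$. By the choice of $t$, the map $(a,b)$ is a submersion near $Q$. So a small neighborhood of $Q$ in $V\cap U$ is diffeomorphic to $Q\times(-\rho,\rho)^2$, with $(a,b)$ as the last two coordinates. Over a component $Q'$ of $Q$, the set $\Gamma$ is $Q'\times L$, where
\[
L=\{a=0,\ b\ge0\}\cup\{b=0,\ \pm a\ge0\},
\]
with the sign $+$ if $Q'\subset H_1$ and $-$ if $Q'\subset H_0$. Round the corner of $L$ inside the disc of radius $s<\rho$, by an arc of length $O(s)$. This turns $\Gamma$ into a surface $\Sigma'$, and $\Mass(\Sigma'+\Gamma)<\delta$ for small $s$.
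\end{proof}

\section{Geometric measure theory propositions}\label{s:gmt}

\subsection{Adding the boundary of a simplex}

\begin{pro}\label{p:simplex}
Let $\Sigma$ be a surface, $\Delta\subset B$ an $(m+1)$-simplex and $\varepsilon>0$. There is a surface $\Sigma'$, equal to $\Sigma$ outside $B$, with $\Mass(\Sigma'+\Sigma+\partial\Delta)<\varepsilon$.
\end{pro}

\begin{proof}
Fix $\delta>0$. By Lemma \ref{l:flatten} we may assume, at the cost of an error $\delta$, that $\Sigma$ contains a relatively open set $O\subset\partial\Delta\setminus\Delta^{m-1}$ for which the compact set
\[
Z_0=\Delta^{m-1}\cup\big((\Sigma\cap\partial\Delta)\setminus O\big)
\]
has $\Ha^m(Z_0)<\delta$. Apply Lemma \ref{l:general} to $\Sigma\setminus\partial\Delta$, with $F=\partial\Delta$ and $A=\Delta^\circ$. Take $f$ so close to the identity that $\Lip f^{-1}\le2$ and $U=f(B)$ contains $\Delta$. The surface $\Lambda=f(\Sigma)$ satisfies $\Lambda\cap\partial\Delta=\Sigma\cap\partial\Delta$, and $\Lambda\setminus\partial\Delta$ is smooth and transverse to $\Delta^\circ$. It suffices to find a surface $\Lambda'$ with
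\begin{equation}\label{e:goal}
\Lambda'=\Lambda\ \text{ outside }U,\qquad \Mass(\Lambda'+\Lambda+\partial\Delta)\le C\delta .
\end{equation}
Indeed, $f$ fixes $\partial\Delta$, so $\Sigma'=f^{-1}(\Lambda')$ is then as required if $\delta$ is small. Let $V$ be the plane of $\Delta$.

\smallskip
\emph{Case $n\ge2$.} By transversality, $\Lambda\cap\Delta^\circ$ is empty or a manifold of dimension $m+1-n<m$. Hence
\[
Z=Z_0\cup(\Lambda\cap\Delta^\circ)=\Delta^{m-1}\cup\big((\Lambda\cap\Delta)\setminus O\big)
\]
has $\Ha^m(Z)<\delta$. It is compact, since $O$ is open in $\Lambda$ by \eqref{e:open}. The set $\Omega=\Delta\setminus Z$ is a smooth domain in $V\setminus Z$ with boundary $H=\partial\Delta\setminus Z$, and $\Lambda\cap\Omega=O$. As $\Mass(H+\partial\Delta)<\delta$, Lemma \ref{l:cut} applied to $\Omega$ and $\Lambda$ gives \eqref{e:goal}.

\smallskip
\emph{Case $n=1$.} Now $V=\R^{m+1}$. Put $Z=Z_0$ and $H=(\Lambda+\partial\Delta)\setminus Z$. Near a point of $O$ the sets $\Lambda$ and $\partial\Delta$ coincide, by \eqref{e:open}. Any other point of $V\setminus Z$ has a neighborhood which misses one of them, and in which the other is smooth or empty. Thus $H$ is a smooth hypersurface, closed in $V\setminus Z$, and it equals $\Lambda+\partial\Delta$ up to a null set.

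Since $V$ is simply connected, $\Lambda$ bounds a region $E$, which lies locally on one side of it. Up to a null set, the indicator function of $E+\Delta$ is locally constant on $V\setminus(Z\cup H)$ and jumps across $H$. So $H$ is the boundary of a smooth domain $\Omega$ in $V\setminus Z$. Lemma \ref{l:cut} applied to $\Omega$ and the \emph{empty} surface gives \eqref{e:goal}.
\end{proof}

\subsection{Adding an arbitrary boundary}

\begin{pro}\label{p:boundary}
Let $\Sigma$ be a surface, $W$ an integral $(m+1)$-chain supported in $B$, and $\varepsilon>0$. There is a surface $\Sigma'$, equal to $\Sigma$ outside $B$, with $\Mass(\Sigma'+\Sigma+\partial W)<\varepsilon$.
\end{pro}

\begin{proof}
Take $f$ and $P=\Delta_1+\dots+\Delta_k$ from Theorem \ref{t:federer}, with $\delta=2^{-m-1}\varepsilon$ and simplices $\Delta_i\subset B$. Starting from the surface $f(\Sigma)$, apply Proposition \ref{p:simplex} to $\Delta_1,\dots,\Delta_k$ in turn, each time with error less than $\delta/k$. We obtain a surface $\Lambda$, equal to $\Sigma$ outside $B$, with $\Mass(\Lambda+f(\Sigma)+\partial P)<\delta$. Hence $\Mass(\Lambda+f(\Sigma)+f_\sharp\partial W)<2\delta$, and we take $\Sigma'=f^{-1}(\Lambda)$.
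\end{proof}

\section{Proof of the theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:lusin}]
Let $X=\M\setminus F$.

\smallskip
\emph{Step 1: there are a surface $\Sigma_0$ and a locally integral chain $W$ in $X$ such that $T=\Sigma_0+\partial W$ in $X$.} If $\tau$ has a smooth embedded representative and $F=\emptyset$, take that representative as $\Sigma_0$.

Otherwise $F=\K^{m-n-1}$. Then $X$ deformation retracts onto the subcomplex of the barycentric subdivision of $\K$ spanned by the barycenters of the simplices of dimensions $m-n,\dots,m+n$. This subcomplex has dimension at most $2n$. Let $\xi\in H^n(\M)$ be the Poincar\'e dual of $\tau$. By Theorem \ref{t:thom}, $\xi|_X$ is the pull-back of the Thom class under a map from $X$ to a Thom space. After a homotopy, this map is smooth near the preimage of the zero section and transverse to that section. The preimage is then a smooth surface $\Sigma_0$ in $X$, whose class corresponds to $\xi|_X$ under Poincar\'e duality $H_m^{\rm lf}(X)\cong H^n(X)$. Here $H^{\rm lf}_*$ is Borel--Moore homology, computed by locally finite smooth singular chains.

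In $\M$, the cycle $T$ differs from a simplicial cycle $P$ of $\K$ by the boundary of an integral chain. Duality commutes with restriction to open sets, so the class of $P\cap X$ also corresponds to $\xi|_X$. Hence the sum of $P\cap X$ and $\Sigma_0$, each given a locally finite triangulation, bounds a locally finite smooth singular chain in $X$. Such a chain defines a locally integral one, and Step 1 follows.

\smallskip
\emph{Step 2: localization.} Choose a locally finite cover $(U_j)_{j\ge1}$ of $X$ by open sets with diffeomorphisms $\phi_j:U_j\to\R^{m+n}$, such that the sets $\phi_j^{-1}(B_1)$ still cover $X$. Here $B_r$ is the open ball of radius $r$ about the origin. Define $W_j$ inductively as the restriction of $W+W_1+\dots+W_{j-1}$ to $\phi_j^{-1}(B_{r_j})$, where $r_j\in(1,2)$ is chosen so that $W_j$ is integral. By slicing, almost every radius will do. Then $W=\sum_jW_j$, and the sum is locally finite.

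\smallskip
\emph{Step 3: iteration.} Given the surface $\Sigma_{j-1}$, apply Proposition \ref{p:boundary} in the chart $\phi_j$ to $\Sigma_{j-1}\cap U_j$ and $W_j$, with $B=B_3$. We get a surface $\Sigma_j$ in $X$, equal to $\Sigma_{j-1}$ outside $\phi_j^{-1}(B_3)$, for which
\[
R_j=\Sigma_j+\Sigma_{j-1}+\partial W_j
\]
has mass as small as we wish. It is an integral cycle supported in the compact set $\phi_j^{-1}(\overline{B_3})$, where the Euclidean and Riemannian metrics are comparable. The cone $S_j$ over $R_j$ from the origin of the chart has $\partial S_j=R_j$, and its Euclidean mass is at most $3$ times that of $R_j$. We can therefore require
\begin{equation}\label{e:sum}
\Mass(S_j)+\Mass(R_j)<2^{-j}\varepsilon .
\end{equation}

By local finiteness, every point of $X$ has a neighborhood in which the $\Sigma_j$ are eventually all equal. Their limit $\Lambda$ is thus a surface in $X$, and
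\[
\Lambda=\Sigma_0+\partial W+\sum_jR_j=T+\sum_jR_j\qquad\text{in }X.
\]
Since $\Ha^m(F)=0$, the identity $\Lambda=T+\sum_jR_j$ also holds, up to a null set, in $\M$. In particular $\Lambda$ has finite area. Each $S_j$ is an integral chain of $\M$ with boundary $R_j$, and by \eqref{e:sum} both $\sum_jS_j$ and $\sum_jR_j$ converge in mass. So $S=\sum_jS_j$ is an integral chain of $\M$ with $\partial S=\Lambda+T$ and $\Mass(S)+\Mass(\partial S)<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $F=\emptyset$ if $\tau$ has a smooth embedded representative, and $F=\K^{m-n-1}$ otherwise. Theorem \ref{t:lusin} gives a surface $\Lambda$ in $\M\setminus F$ and an integral chain $S'$ with $\Lambda=T+\partial S'$ and $\Mass(S')+\Mass(\partial S')<\varepsilon/2$. Thus $\Lambda$ is an integral cycle of $\M$, and $\Mass(\Lambda)<\Mass(T)+\varepsilon/2$.

Lemma \ref{l:general}, with $A=\emptyset$, gives a $C^1$ diffeomorphism $f$ of $\M$, as close to the identity as we like, such that $\Sigma=f(\Lambda)$ is a smooth surface in $\M\setminus F$. We have $\Ha^m(\Sigma)\le(\Lip f)^m\,\Mass(\Lambda)$. The homotopy formula, applied along the short geodesics from $p$ to $f(p)$, gives an integral chain $S''$ with
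\[
\partial S''=\Sigma+\Lambda,\qquad \Mass(S'')\le C(\M)\,\Mass(\Lambda)\,\sup_p\dist(p,f(p)).
\]
For $f$ close enough to the identity, (1) and (2) hold with $S=S'+S''$. When $F=\emptyset$, the surface $\Sigma$ is a closed smooth submanifold of $\M$, which proves (3); deleting from it the null set $\Sigma\cap\K^{m-n-1}$ affects neither (1) nor (2).
\end{proof}

\end{document}
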